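\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\bd}{\partial_\infty}
\newcommand{\diam}{\mathop{\rm diam}}
\newcommand{\dist}{\mathop{\rm dist}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\stat}[2]{\head{#1}{\it #2}\par\medskip}
\newcommand{\qed}{\ q.e.d.\par\medskip}

\begin{document}
\title{Cocompact CAT(0) Spaces Have Polyhedral Models\\ of Optimal Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Geoghegan and Ontaneda showed that a cocompact proper CAT(0) space $X$ has the bounded homotopy type of some finite-dimensional complex. We show that, for non-compact $X$, the complex can be chosen to have dimension exactly $\dim\bd X+1$, which is the least possible value, and at the same time to have bounded valence and to be quasi-isometric to $X$. There is no exception in dimension two, where the equivariant statement is false. The main step is to cover all metric spheres in $X$, with uniform constants, by bounded sets with multiplicity $\dim \bd X+1$. This also shows that the linearly controlled dimension of $\bd X$, for Moran's metrics $d_A$, equals its covering dimension, as she asked. The results extend to spaces of bounded geometry with a convex bicombing and no group action, and so apply to all hyperbolic and Helly groups.
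\end{abstract}

\section{Statement of Theorems}

We refer to \cite{BH} for CAT(0) geometry. The distance between $x$ and $y$ is written $|x-y|$, and $B(x,r)$ is an open ball. A proper metric space is {\it cocompact} if the translates of some compact set under its isometry group cover it. The visual boundary $\bd X$ of a proper CAT(0) space carries the cone topology, $\dim$ is covering dimension, and $H^*_c$ is integral cohomology with compact supports. A simplicial complex $K$ is given the length metric in which its simplices are regular with unit edges. A {\it bounded homotopy equivalence} is a homotopy equivalence for which the tracks of both homotopies have uniformly bounded diameter. Our starting point is the following.

\stat{Theorem 0.}{{\rm (\cite{GO}; Theorems 1 and 6).} Let $X$ be a non-compact cocompact proper CAT(0) space. Then $X$ has the bounded homotopy type of a finite-dimensional locally finite simplicial complex $K$. There is a largest $d$ with $H^d_c(X)\neq0$, and $\dim\bd X=d-1$.}

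The complex in Theorem 0 is the nerve of a cover by balls. Its dimension is a packing number of $X$, and can be much larger than $d$. The space $X$ itself may be infinite-dimensional. The cohomological part of Theorem 0 has since been extended to other coefficients \cite{Dr} and to bicombed spaces \cite{Da}, and Margolis \cite{Ma} has identified $d$, for CAT(0) groups, with the least length of a coarse projective resolution. We prove that $d$ is realized by a complex.

\stat{Theorem 1.}{Let $X$ be a non-compact cocompact proper CAT(0) space, and let $d=\dim\bd X+1$. There is a $d$-dimensional simplicial complex $K$ of bounded valence and a bounded homotopy equivalence $X\to|K|$ which is a quasi-isometry. No locally finite complex of smaller dimension has the bounded homotopy type of $X$.}

If a torsion-free group acts geometrically on $X$ and $d\ne2$, Theorem 1 follows from classical theorems of Eilenberg--Ganea, Wall and Stallings (see \cite{Br}, Chapter VIII), and $K$ can be chosen equivariantly. Those methods give only a 3-complex when $d=2$. The obstacle is real: the Eilenberg--Ganea conjecture fails for finitely generated groups \cite{OA}, and there are CAT(0) groups with $d=2$ which do not act properly on any contractible 2-complex \cite{LP}. So Theorem 1 cannot be made equivariant in general, and most of our work goes into the case $d=2$. We do not claim that $K$ is CAT(0).

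Theorem 1 shows that the macroscopic dimension of $X$ is $\dim\bd X+1$; the lower bound is in \cite{GM}. It is deduced from a uniform version of the formula $\dim\bd X=d-1$, valid at finite distance. A cover has {\it multiplicity} at most $d$ if no point lies in more than $d$ members, and {\it Lebesgue number} at least $\delta$ if every open $\delta$-ball lies in a member.

\stat{Theorem 2.}{Let $X$ and $d$ be as in Theorem 1. There are $\delta,w>0$ such that every metric sphere in $X$, whatever its center and radius, has an open cover of multiplicity at most $d$ and Lebesgue number at least $\delta$ by sets of diameter at most $w$.}

The {\it linearly controlled dimension} $\ell\mbox{-}\dim$ of a compact metric space is the least $n$ such that, for some $C$ and all small $\lambda$, there is an open cover of multiplicity at most $n+1$, Lebesgue number at least $\lambda$ and mesh at most $C\lambda$. It coincides with the Assouad--Nagata dimension. For boundaries of hyperbolic groups it equals the covering dimension \cite{BL}. Moran \cite{Mo} considered two kinds of metric on the set $\bd X$ of rays from a base point. For $A>0$, $d_A(\xi,\eta)$ is the reciprocal of the time at which $\xi$ and $\eta$ are at distance $A$, while
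$$\bar d(\xi,\eta)=\int_0^\infty|\xi(r)-\eta(r)|\,e^{-r}\,dr .$$
She proved that $\ell\mbox{-}\dim(\bd X,d_A)$ is finite when a group acts geometrically on $X$, and asked whether $\ell\mbox{-}\dim$ and $\dim$ agree for either metric. The answer is yes for the first and no for the second.

\stat{Corollary 3.}{If $X$ is a non-compact cocompact proper CAT(0) space, then $\ell\mbox{-}\dim(\bd X,d_A)=\dim\bd X$ for every base point and every $A>0$.}

\head{Example 4.} Let $T$ be the Cayley tree of the free group $F(a,b)$ and let $\nu(g)$ be the exponent sum of $b$ in $g$. Put $I_g=[\nu(g)-1,\nu(g)+2]$. Let $X\subset T\times\R$ be the union of the rectangles $[g,g']\times(I_g\cap I_{g'})$ over the edges of $T$, with its length metric. The rectangles are glued along segments in the pattern of a tree, so $X$ is CAT(0). The free group acts geometrically on $X$, so $\dim\bd X=0$.

For $0\le\theta<1$ there is a ray in $T$ through positive words $g_0=1,g_1,\dots$ with $\nu(g_k)=\lfloor\theta k\rfloor$. The ray $\xi_\theta$ of slope $\theta$ over it, starting at $(1,0)$, lies in $X$. If $\theta,\theta'<1/n$, then $\xi_\theta$ and $\xi_{\theta'}$ stay in the same flat rectangle until time $n$. Hence, for an absolute constant $c>0$,
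$$c\,|\theta-\theta'|\le\bar d(\xi_\theta,\xi_{\theta'})\le|\theta-\theta'|+2e^{-n}.$$
So $(\bd X,\bar d)$ contains chains with steps at most $3e^{-n}$ and diameter at least $c/2n$. Therefore $\ell\mbox{-}\dim(\bd X,\bar d)\geq1$.
\medskip

Our proofs need neither a group nor the full CAT(0) inequality. Call a metric space {\it bicombed} if a geodesic $[x,y]=[y,x]$ has been chosen between any two points, so that subsegments of chosen geodesics are chosen, and the distance between two linearly parametrized chosen geodesics is a convex function. Say that it has {\it bounded geometry} if, for each $r$, the 1-separated subsets of $r$-balls have bounded cardinality. As in \cite{GO}, $H^k_c(X)$ is {\it uniformly trivial} if for each $r$ there is $s$ such that $H^k_c(B(x,r))\to H^k_c(B(x,s))$ is zero for all $x$.

\stat{Theorem 5.}{Let $X$ be a non-compact proper bicombed space of bounded geometry. There is a largest $d$ such that $H^d_c(X)$ is not uniformly trivial, and $d\ge1$. The conclusions of Theorems 1 and 2 hold for $X$ with this $d$.}

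Hyperbolic groups and Helly groups act geometrically on proper bicombed spaces \cite{DL}, \cite{CC}. Recall that a space is {\it uniformly contractible} if for each $r$ there is $s$ such that every $r$-ball contracts in the concentric $s$-ball.

\stat{Corollary 6.}{Let $\Gamma$ be an infinite CAT(0), hyperbolic or Helly group, and let $d$ be the top degree in which $H^*(\Gamma,\Z\Gamma)$ is non-zero. Then $\Gamma$ is quasi-isometric to a uniformly contractible $d$-dimensional simplicial complex of bounded valence.}

\section{Proofs}

Until Theorem 5 is proved, $X$ satisfies its hypotheses. A {\it constant} may depend on $X$ and on constants chosen earlier, but not on the center or radius of the sphere being studied. {\it Bounded} means bounded by a constant. A map is {\it uniform} if it has a modulus of continuity which is independent of that center and radius.

Convexity refers to the chosen geodesics. Balls and neighborhoods of chosen geodesics are convex, and non-empty convex sets are contractible. Given a center $o$, write $|x|=|x-o|$ and $S_t=\{x:|x|=t\}$. Let $p_tx$ be the point of $[o,x]$ at distance $\min(t,|x|)$ from $o$. Then $p_up_v=p_u$ for $u\le v$, and
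$$|p_ux-p_uy|\le(u/v)\,|x-y|\qquad(x,y\in S_v,\ u\le v).$$
It follows from this and the triangle inequality that $p_t$ is 2-Lipschitz on $X$.

Let $V\subset X$ be a maximal 1-separated set and let $N$ be the nerve of $\{B(v,2):v\in V\}$. It has bounded valence. The functions $\max(0,2-|x-v|)$, normalized, define a uniform map $\alpha:X\to|N|$. Ordering $V$ and coning along chosen geodesics gives a uniform map $\beta:|N|\to X$ which fixes $V$ and takes each simplex into the convex hull of its vertices. We say that a chain or subset of $N$ {\it lies} in a subset of $X$ if its image under $\beta$ does. Thus a simplex lies within 4 of each of its vertices.

For a non-empty convex set $C$, let $N(C)\subset N$ be the nerve of the cover of $C$ by the sets $B(v,2)\cap C$. It is contractible, by the nerve theorem. If $C_\sigma$ is the convex hull of the balls $B(v,2)$, $v\in\sigma$, then $N(C_\sigma)$ contains both $\sigma$ and $\alpha\beta(\sigma)$. Also $|\beta\alpha x-x|\le2$. So $\alpha$ and $\beta$ are mutually inverse bounded homotopy equivalences, and they are quasi-isometries. In particular uniform triviality can be tested on finitely supported simplicial cochains of $N$. We write $N[u,u']$ for the full subcomplex on the vertices with $u\le|v|\le u'$.

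We will often use the following principle.

\medskip\noindent{\bf (F)} {\it There are only finitely many complexes with a bounded number of vertices, and finitely many simplicial maps between them or integral chains on them with bounded coefficients. When the data of a filling or extension problem range over finitely many isomorphism types, we fix one solution for each solvable type. The solutions then have bounded coefficients, or are uniform, and again range over finitely many types.}
\medskip

The first lemma is standard coarse homological algebra; compare \cite{Ma}.

\stat{Lemma 2.1.}{The number $d$ of Theorem 5 exists and is at least $1$. There are a constant $s_0$ and homomorphisms $H:C_j(N)\to C_{j+1}(N)$, $j\ge d$, with bounded coefficients, such that $H\sigma$ lies within $s_0$ of each vertex of $\sigma$, and $\p H+H\p=1$ on $C_j(N)$ for $j>d$.}

\noindent{\bf Proof.} Let $d\ge0$ be least such that $H^j_c(X)$ is uniformly trivial for all $j>d$. Clearly $d\le\dim N$. We define $H^*:C_c^j(N)\to C_c^{j-1}(N)$ for $j>d$ by descending induction, so that $\delta H^*+H^*\delta=1$. If $\sigma^*$ is dual to a $j$-simplex $\sigma$, then $\sigma^*-H^*\delta\sigma^*$ is a cocycle with bounded coefficients, supported boundedly close to $\sigma$. By uniform triviality and (F), it is the coboundary of a cochain $H^*\sigma^*$ with the same two properties. Let $H$ be the transpose of $H^*$.

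Suppose $d=0$. Let $\gamma$ be an edge path joining vertices $x$ and $y$ more than $2s_0$ apart. Then $y-x=\p\gamma=\p H\p\gamma=\p Hy-\p Hx$, so $y=\p Hy$. This is impossible, since the coefficients of a boundary sum to zero.\qed

Next we show that annuli behave homologically as if they had dimension $d-1$.

\stat{Lemma 2.2.}{There is a constant $s\geq s_0$ with the following property. Let $k\ge d$ and $u\ge s$, and let $A=N[u,u+w]$. There is a homomorphism $G:C_{k-1}(A)\to C_k(N)$, with coefficients bounded in terms of $w$, such that
\begin{equation}\gamma=\p H\gamma+G\p\gamma\qquad\mbox{for all }\gamma\in C_k(A),\label{ann}\end{equation}
and $G\tau$ lies within $s$ of $[p_uv,v]$ for each vertex $v$ of $\tau$. The constant $s$ does not depend on $w$.}

\noindent{\bf Proof.} Put $m=s_0+2$, $s=3s_0+20$ and $u'=u-2m$. For a simplex $\sigma$ of $A$, let $C'_\sigma$ be the convex hull of the points $p_{u'}v$, $v\in\sigma$, and let $C''_\sigma$ be the convex hull of $C_\sigma\cup C'_\sigma$. Then $C''_\sigma$ is within 8 of $[p_{u'}v,v]$ for each $v\in\sigma$. By the acyclic carrier theorem there are a chain map $\pi$ carried by $N(C'_\sigma)$ and a homotopy $P$ carried by $N(C''_\sigma)$ with $\p P+P\p=1-\pi$. By (F) their coefficients are bounded in terms of $w$.

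Let $J=1-\p H$ on $C_k(N)$. As $k+1>d$, Lemma 2.1 shows that $J$ vanishes on boundaries. Hence $J\gamma=J\pi\gamma+JP\p\gamma$. Let $\chi$ delete from a chain all simplices having a vertex $v$ with $|v|\le u-m$. It fixes $J\gamma$ and kills $J\pi\gamma$. So $G=\chi JP$ is as required.\qed

Consider the following statement.

\medskip\noindent{\bf W$(k)$.} {\it There is a constant $L$ such that every sphere $S$ in $X$ has a uniform map $\phi:S\to|N^{(k)}|$ with $|\beta\phi x-x|\le L$ for all $x\in S$.}
\medskip

Note that such a map takes $S_t$ into $N[t-L-4,t+L+4]^{(k)}$. The map $\alpha$ gives W$(\dim N)$, and we will descend to W$(d-1)$. Obstruction theory does not give the step from W$(2)$ to W$(1)$, because graphs have non-abelian fundamental groups. It gives only a family of circle-valued maps with bounded supports. The next two lemmas make all these maps real-valued by removing disjoint bounded sets from a larger sphere.

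Let $a\in S_t$ and let $f:S_t\to\R/\Z$ be continuous and zero outside $B(a,r)$. For $T\ge t$ and $c\geq r$, a closed set $Z\subset S_T$ {\it cuts $f$ within $c$} if $fp_t$ has a continuous lift $S_T\setminus Z\to\R$ which vanishes wherever $|p_tx-a|\ge c$. This property persists when $Z$ or $c$ is enlarged. A family of sets is {\it $\delta$-separated} if distinct members are at distance at least $\delta$. In the next lemma it is essential that $c$ does not depend on $\ell$.

\stat{Lemma 2.3.}{Assume $d\le2$ and {\rm W}$(2)$. For each $r$ there is a constant $c\geq r$, and for each $\ell\ge1$ a constant $M\ge\ell$, such that every $f$ as above is cut within $c$ by the union of a finite $\frac12$-separated family of closed sets $Z\subset S_{t+M}$ with $p_tZ\subset B(a,c)$ and $\diam p_{t+\ell}Z\le c$.}

\noindent{\bf Proof.} Extend $f$ to $\{|x|\ge t\}$ by composing with $p_t$. Put $R=r+2s+20$, $c=4R+1$, and
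$$D=\{x\in S_{t+M}:|p_tx-a|\le R\},\qquad D_0=\{x\in S_{t+M}:|p_tx-a|=R\}.$$
The number $M$ will be chosen last; no other choice depends on it. Let $q_u$ be the radial projection with center $a$ and radius $u$. For $0<u\le M$ define a pseudometric on $D$ by $\rho_u(x,y)=|q_ux-q_uy|$. Then $\rho_u\le(u/v)\rho_v$ for $u\le v$. For $x\in D$, the geodesics $[a,x]$ and $[p_tx,x]$ start within $R$ of each other and end together. Therefore
\begin{equation}|q_ux-p_{t+u}x|\le2R,\qquad|p_{t+u}x-p_{t+u}y|\le\rho_u(x,y)+4R\qquad(x,y\in D).\label{cmp}\end{equation}

A {\it $v$-chain} is a finite sequence in $D$ whose consecutive terms have $\rho_v$-distance at most 1. For $u\le v$, call a subset of $D$ {\it $(u,v)$-thin} if all $v$-chains in it have $\rho_u$-diameter at most 1. This persists when the set shrinks or $v$ grows. As in the finite union theorem for asymptotic dimension, we have:

\medskip\noindent$(*)$ {\it If $Y_1$ is $(3u,v)$-thin and $Y_2$ is $(3v,v')$-thin, then $Y_1\cup Y_2$ is $(u,v')$-thin.}
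\medskip

\noindent Indeed, in a $v'$-chain in the union, each run of terms outside $Y_1$ has $\rho_{3v}$-diameter at most 1. We may assume that some term lies in $Y_1$. Successive terms in $Y_1$ have $\rho_{3v}$-distance at most 3, so they form a $v$-chain. Every other term is within $\rho_v$-distance 1 of one of them. So the whole chain has $\rho_{3u}$-diameter at most 3, which proves $(*)$.

Put $v_0=100R$. Suppose $y,y'\in D_0$ and $\rho_v(y,y')\le1$ for some $v\ge v_0$. For $v_0\le u\le v$, the segment $[p_{t+u}y,p_{t+u}y']$ has length at most $4R+1$, so $f$ is defined on it, and $f$ vanishes at its ends. Let $n(y,y')\in\Z$ be the increment of a lift of $f$ along it. By continuity this does not depend on $u$. Put
$$\Lambda(v)=\{y\in D_0:\ \rho_v(y,y')\le1\mbox{ and }n(y,y')\ne0\mbox{ for some }y'\in D_0\}.$$

\stat{Claim 1.}{For each $u$ there is a constant $v\geq\max(u,v_0)$ such that $\Lambda(v)$ is $(u,v)$-thin whenever $M\ge v$.}

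For $z,z'\in V$, let $\Lambda_{z,z'}(v)$ be defined like $\Lambda(v)$, with the extra conditions $|p_ty-z|\le1$ and $|p_ty'-z'|\le1$. These sets cover $\Lambda(v)$ and shrink as $v$ grows, and only the boundedly many pairs $z,z'$ within $R+1$ of $a$ occur. By $(*)$ it suffices to prove the claim for one such pair.

Put $v_1=400R(u+1)$ and $v=(4R+3)v_1$. Suppose that $y_0,\dots,y_m$ is a $v$-chain in $\Lambda_{z,z'}(v)$ with $\rho_u(y_0,y_m)>1$. Let $y'_i$ be a partner of $y_i$, and put $x_i=p_{t+v_1}y_i$ and $x'_i=p_{t+v_1}y'_i$. By (\ref{cmp}), $|x_i-x'_i|\le4R+1$. The projections of $y'_i$ and $y'_{i+1}$ are at most 2 apart in $S_t$ and at most $4R+3$ apart in $S_{t+v}$. So $|x'_i-x'_{i+1}|\le3$ by convexity. Likewise $|x_i-x_{i+1}|\le3$.

Choose vertices $w_i,w'_i$ within 1 of $x_i,x'_i$. Join $w_i$ to $w_{i+1}$ in $N(\bar B(x_i,3))$, join $w'_i$ to $w'_{i+1}$ in $N(\bar B(x'_i,3))$, and join $w_i$ to $w'_i$ in $N(\bar B(x_i,5R))$. Fill the resulting quadrilaterals in $N(\bar B(x_i,6R))$. This gives a cellular map of a square into $N[t+v_1-7R,t+v_1+7R]$. Its left and right sides pass through the $w_i$ and the $w'_i$; its bottom and top correspond to $i=0$ and $i=m$. Let $\gamma$ be the 2-chain it defines, and take $G$ from Lemma 2.2 with $k=2$. The chains $\gamma$, $H\gamma$ and $G\p\gamma$ lie in $\{|x|>t\}$. On that set define
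$$\Phi=(f,b):\{|x|>t\}\to\R/\Z\times\R,\qquad b(x)=|q_ux-q_uy_0|.$$

If $\tau$ is an edge of the left or right side, then $\tau$ and $G\tau$ project under $p_t$ to within $2s+18$ of some $p_ty_i$ or $p_ty'_i$. So $f$ vanishes on them. If $\tau$ is an edge of the bottom or top, then $\tau$ and $G\tau$ lie within $20R$ of $x_i$, where $i=0$ or $m$. A point $x$ there is within $22R$ of $q_{v_1}y_i$. Projecting first by $q_{v_1/2}$, we get $|q_ux-q_uy_i|\le88Ru/v_1<\frac14$. So $b<\frac14$ on $\tau$ and $G\tau$ for the bottom, and $b>\frac34$ for the top.

Thus $\Phi\beta$ maps $\p\gamma$ and $G\p\gamma$ off the point $\zeta=(\frac12,\frac12)$. By (\ref{ann}), the image of $\gamma$ in the local homology group of $\R/\Z\times\R$ at $\zeta$ is zero. On the other hand, $f$ lifts on the square to a real function which is $0$ on the left side and $n(y_0,y'_0)$ on the right side, while $b<\frac14$ on the bottom and $b>\frac34$ on the top. So that image is $\pm n(y_0,y'_0)\neq0$. This proves Claim 1.

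\stat{Claim 2.}{For each $u$ there is a constant $v\geq u$ such that, whenever $M\ge v$, there is a continuous map $\lambda:D\to|N^{(1)}|$ whose barycentric coordinates $\lambda_w$ satisfy:

(i) if $\lambda_w(x)>0$ and $\lambda_w(y)>0$ for some $w$, then $\rho_u(x,y)\le1$;

(ii) if $\rho_v(x,y)\le1$, then $|\lambda_w(x)-\lambda_w(y)|<\frac13$ for all $w$.}

In the proof of this claim all spheres and annuli have center $a$. The idea, as in \cite{BM} and in the proof of Theorem 6 of \cite{GO}, is that a bounded error far from $a$ is small when seen from $a$. Let $L$ be as in W$(2)$, let $u_1=(6L+24)u$, and let $u_2$ be a much larger constant. Put
$$Q=N[u_2-L-4,u_2+L+4]^{(2)},\qquad Q^+=N[u_2-L-4-s,u_2+L+4+s].$$
Let $\phi_1,\phi_2$ be the maps given by W$(2)$ on the spheres of radii $u_1,u_2$, and let $F=\phi_1q_{u_1}\beta:|Q^+|\to|N^{(2)}|$. Fix an iterated barycentric subdivision of $N^{(2)}$ in which each original 2-simplex $\sigma$ contains a triangle $\kappa_\sigma$ disjoint from all closed simplices meeting $\p\sigma$. As $u_2\to\infty$, the diameters of the $F$-images of bounded sets tend to zero uniformly. So for large $u_2$ there is a simplicial approximation $\psi$ to $F$, from $Q^+$ to this subdivision. For the same reason, if $\tau$ is an edge of $Q$ with $\psi(\tau)\subset\p\sigma$, then $\kappa_\sigma$ does not occur in $\psi_\#G\tau$.

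The target has dimension 2, so (\ref{ann}) gives $\psi_\#=\psi_\#G\p$ on $C_2(Q)$. Taking the coefficient of $\kappa_\sigma$, we see that
$$\psi^*:H^2(\sigma,\p\sigma)\to H^2(Q\cap\psi^{-1}\sigma,\,Q\cap\psi^{-1}\p\sigma)$$
is zero. By the Hopf extension theorem (\cite{Sp}, Chapter 8), the restriction of $\psi$ to $Q\cap\psi^{-1}\p\sigma$ extends to a map $Q\cap\psi^{-1}\sigma\to\p\sigma$. Doing this for all $\sigma$ gives $\psi':|Q|\to|N^{(1)}|$ such that $\psi'(y)$ and $F(y)$ always lie in a common simplex of $N$. As $Q$ has boundedly many vertices, $\psi'$ is uniform by (F).

Put $\lambda=\psi'\phi_2q_{u_2}$. Then $|\beta\lambda x-q_{u_1}x|\le3L+8$. Under the hypothesis of (i) we get $\rho_{u_1}(x,y)\le6L+24$, which gives (i). Since $\psi'\phi_2$ is uniform and $\rho_{u_2}\le(u_2/v)\rho_v$, (ii) holds for large $v$. This proves Claim 2.
\medskip

Now take $v$ from Claim 1 with $u=3\ell$. Apply Claim 2 with $u=3v$, and let $M$ be the constant it provides. Let $Y\subset D$ be the set where all $\lambda_w$ are at most $\frac23$. At a point of $Y$ exactly two coordinates are non-zero, and both are at least $\frac13$. By (ii) this pair of coordinates does not change along an $M$-chain in $Y$. So $Y$ is $(3v,M)$-thin by (i), and $Y\cup\Lambda(v)$ is $(\ell,M)$-thin by $(*)$. Divide $Y\cup\Lambda(v)$ into the classes of points joined by $M$-chains in it, and take the closures of these classes as our family. It is $\frac12$-separated because $q_M$ is 2-Lipschitz, and hence finite. The bound on diameters follows from (\ref{cmp}).

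It remains to construct the lift. The set $D\setminus Y$ is the disjoint union of the relatively open sets $U_w=\{\lambda_w>\frac23\}$, each of $\rho_v$-diameter at most 1. By (\ref{cmp}), $p_{t+v_0}U_w$ lies in a ball on which $f$ is defined, and so has a lift. This gives a lift on $U_w$ whose values at $y,y'\in U_w\cap D_0$ are integers differing by $n(y,y')$. If these integers are all equal, we normalize them to be zero. If not, then $U_w\cap D_0\subset\Lambda(v)$. We obtain a lift on $D\setminus(Y\cup\Lambda(v))$ which vanishes on $D_0$, and we extend it by zero outside $D$.\qed

We now cut many maps at once, treating one color class at a time. Colorings of cuts are used in a similar way for quasi-trees in \cite{CP}.

\stat{Lemma 2.4.}{Assume $d\le2$ and {\rm W}$(2)$, and let $r$ be a constant. Let $f_e:S_t\to\R/\Z$ be finitely many continuous maps, with $f_e$ zero outside $B(a_e,r)$, $a_e\in S_t$. Suppose that balls of any constant radius contain $a_e$ for only boundedly many $e$. Then there are constants $M,c',\delta>0$ and a finite $\delta$-separated family of closed sets of bounded diameter in $S_{t+M}$ whose union cuts every $f_e$ within $c'$.}

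\noindent{\bf Proof.} Take $c$ from Lemma 2.3. Color the indices $e$ with boundedly many colors $1,2,\dots$, so that points $a_e$ of the same color are at least $2c+1$ apart. For a single color, the families given by Lemma 2.3 together form a $\frac12$-separated family. We prove the following by induction on $j$. The lemma is the case where $j$ is the last color and $\ell=1$.

\medskip\noindent{\it There is a constant $c_j$ with this property. For each $\ell\ge1$ there are constants $M\ge\ell$ and $\delta\in(0,1]$, and a finite $\delta$-separated family of closed sets $Z\subset S_{t+M}$ with $\diam p_{t+\ell}Z\le c_j$, whose union cuts within $c_j$ all $f_e$ of color at most $j$.}
\medskip

We can take $c_1=c$. Assume the statement for $j$, put $c_{j+1}=c+4c_j+4$, and let $\ell$ be given. Lemma 2.3 provides a family $\mathcal A$ for color $j+1$ in a sphere $S_T$, $T=t+M$. Apply the statement for $j$ with $\ell'=M+c_j+1$. This gives a $\delta$-separated family $\mathcal B$ in a larger sphere $S_{T'}$.

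We deform $p_T:S_{T'}\to S_T$ to make it constant near each $B\in\mathcal B$. Fix $x_B\in B$. If $\dist(x,B)\le\delta/3$, slide $p_{t+\ell'}x$ along the chosen geodesic toward $p_{t+\ell'}x_B$, through the fraction $\min(1,4-12\dist(x,B)/\delta)$ of its length. For all other $x$ leave $p_{t+\ell'}x$ fixed. These geodesics have length at most $c_j+1$, so they stay in $\{|x|\ge T\}$. Composing with $p_T$ gives a uniform map $p':S_{T'}\to S_T$ which is constant on the $\delta/4$-neighborhood of each $B$. It is homotopic to $p_T$ through maps within $2c_j+2$ of $p_T$.

The new family consists of the sets $p'^{-1}A$, $A\in\mathcal A$, and those $B\in\mathcal B$ which meet none of them. A set $B$ which meets $p'^{-1}A$ is contained in it, and one which does not is at distance at least $\delta/4$ from it. As $p'$ is uniform, the family is $\delta'$-separated for a constant $\delta'>0$. The $p_{t+\ell}$-images of its members have diameter at most $c_{j+1}$. Its union contains $\bigcup\mathcal B$, so it cuts the maps of color at most $j$.

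If $e$ has color $j+1$, then $f_ep_tp'$ has a lift on the complement of the union, which vanishes wherever $|p_tp'x-a_e|\ge c$. Lifting the homotopy from $p'$ to $p_T$ gives a lift of $f_ep_t$. Where $|p_tx-a_e|\ge c+2c_j+2$, the whole track of $x$ projects outside $B(a_e,c)$, so this lift vanishes there.\qed

\stat{Proposition 2.5.}{If $k\ge d$, then {\rm W}$(k)$ implies {\rm W}$(k-1)$.}

\noindent{\bf Proof.} Spheres of bounded radius can be mapped to a vertex. So it suffices, given $t\geq0$, to treat the sphere whose radius exceeds $t$ by a suitable constant. Let $L$ be as in W$(k)$, and put
$$t_1=t+L+s+10,\qquad Q=N[t_1-L-4,t_1+L+4]^{(k)},\qquad E=N[t+4,t_1+L+4+s].$$
Let $\phi$ and $\phi_1$ be the maps given by W$(k)$ on $S_t$ and $S_{t_1}$; thus $\phi_1$ takes values in $|Q|$. The map $\phi p_t\beta:|E|\to|N^{(k)}|$ is uniform and moves points a bounded distance. It has a simplicial approximation $\psi$, defined after boundedly many barycentric subdivisions of $E$. Let $\psi_\#:C_*(E)\to C_*(N^{(k)})$ be the induced chain map. Take $G$ from Lemma 2.2 and put $h=\psi_\#G:C_{k-1}(Q)\to C_k(N)$. Since $N^{(k)}$ has no $(k+1)$-simplices, (\ref{ann}) gives
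\begin{equation}\psi_\#=h\p\quad\mbox{on }C_k(Q).\label{h}\end{equation}
Each $h\tau$ has bounded coefficients and lies boundedly close to $\tau$.

\head{Case $k\ge3$.} We make the usual correction on $(k-1)$-cells, as in \cite{Wa}. For any ball $B$, the complex $N(B)^{(k-1)}$ is $(k-2)$-connected, so its Hurewicz map is an isomorphism in degree $k-1\ge2$. For each $(k-1)$-simplex $\tau$ of $Q$, choose $B$ of bounded radius such that $N(B)$ contains $\psi(\tau)$ and $h\tau$. Alter $\psi$ on the interior of $\tau$ by adding a sphere in $N(B)^{(k-1)}$ which represents $-\p h\tau$. We get a map $\psi':|Q^{(k-1)}|\to|N^{(k-1)}|$. For a $k$-simplex $\sigma$, (\ref{h}) gives $\psi'_\#\p\sigma=\p\psi_\#\sigma-\p h\p\sigma=0$. So $\psi'$ extends over $\sigma$ inside $N(B')^{(k-1)}$, for a ball $B'$ of bounded radius. By (F) the resulting map $\psi'$ on $|Q|$ is uniform. Then $\psi'\phi_1$ is the required map of $S_{t_1}$.

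\head{Case $k=1$.} By (\ref{h}), the 0-chain $\psi(v)-\p hv$ is the same for all vertices $v$ of a component of $Q$. Its coefficients sum to 1, so it is non-zero, and it lies boundedly close to $v$. Hence the components of $Q$ lie in balls of bounded radius. Send each to one of its vertices, and compose with $\phi_1$.

\head{Case $k=2$.} Here $d\le2$. Put $g=\psi_\#-\p h:C_1(Q)\to C_1(N)$. Then $\p g=\psi_\#\p$, and $g\p=0$ by (\ref{h}). For a point $y=\sum y_iv_i$ of a simplex of $Q$ with vertices $v_0,v_1,\dots$, put
$$\Theta(y)=\sum_iy_i\,\psi(v_i)\in C_0(N;\R),\qquad F(y)=\sum_{i>0}y_i\,g[v_0,v_i]\in C_1(N;\R/\Z).$$
Because $g\p=0$, a different choice of $v_0$ changes the last sum by an integral chain. So $F$ is well defined and continuous, and $\p F=\Theta$ modulo $\Z$.

For an edge $e$ of $N$, let $f_e:S_{t_1}\to\R/\Z$ be the coefficient of $e$ in $F\phi_1$. It vanishes outside a bounded neighborhood of $e$. So Lemma 2.4 applies to the non-zero $f_e$, with $a_e$ any point where $f_e\ne0$. It gives a $\delta$-separated family $\mathcal A$ in a sphere $S_T$, where $T-t_1$ is a constant and $\delta\le1$. Let $Z=\bigcup\mathcal A$. The lifts of the $f_e$ are the coefficients of a continuous map $\tilde F:S_T\setminus Z\to C_1(N;\R)$, and $\tilde F(x)$ lies boundedly close to $x$. The 0-chain
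$$\Theta(\phi_1p_{t_1}x)-\p\tilde F(x)$$
is integral, so it is a locally constant function of $x\in S_T\setminus Z$. Its coefficients sum to 1, and it lies boundedly close to $x$. The level sets of this function therefore partition $S_T\setminus Z$ into open sets of bounded diameter.

Cover $S_{T+1}$ by the $p_T$-preimages of these level sets and of the open $\delta/2$-neighborhoods of the members of $\mathcal A$. This cover has multiplicity at most 2 and bounded mesh. We check that its Lebesgue number is at least $\delta/8$. This is clear at points $x$ with $\dist(p_Tx,Z)<\delta/4$. At any other $x$, the ball $B(x,\delta/8)$ of $X$ has connected $p_T$-image in $S_T\setminus Z$, and this image lies in one level set. Hence the usual partition of unity is a uniform map from $S_{T+1}$ to the nerve of the cover, which is a graph. Send each vertex of that graph to a vertex of $N$ near the corresponding set, and each edge to a shortest edge path. These paths have bounded length, so the composite is the required map.\qed

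\noindent{\bf Proof of Theorem 5.} The first assertion is in Lemma 2.1. By Proposition 2.5, W$(d-1)$ holds; let $L$ be its constant. The preimages under $\phi$ of the open stars of the vertices give the covers of Theorem 2.

We build $K$ as a mapping telescope. Put $t_j=j(2L+10)$. Let $Q_0$ be a vertex near $o$, and for $j\ge1$ let $Q_j=N[t_j-L-4,t_j+L+4]^{(d-1)}$. We have uniform maps $\phi_j:S_{t_j}\to|Q_j|$, and so uniform maps
$$b_j=\phi_jp_{t_j}\beta:|Q_{j+1}|\to|Q_j|.$$
Let $\psi_j$ be a simplicial approximation to $b_j$, defined after boundedly many barycentric subdivisions. Join $Q_{j+1}$ to its subdivision by the standard triangulation of $|Q_{j+1}|\times[0,1]$, and join the subdivision to $Q_j$ by the simplicial mapping cylinder of $\psi_j$. Let $K$ be the union of these blocks. Then $\dim K\le d$. As $\psi_j$ moves points a bounded distance, it is boundedly finite-to-one on vertices, so $K$ has bounded valence.

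Define a function $\mu:|K|\to X$ to be $\beta$ on each $Q_j$, and on the rest of the $j$th block to be the retraction to $Q_j$ followed by $\beta$. Simplices have bounded images, a ball of bounded radius meets the images of boundedly many simplices, and every point of $X$ is boundedly close to the image.

We claim that for each $r$ there is $r''$ such that every set $Y=\mu^{-1}B(x,r)$ contracts in $\mu^{-1}B(x,r'')$. Here constants may depend on $r$. Slide $Y$ down boundedly many blocks into a single $Q_i$. Its image $Y'$ has $\diam\beta Y'\le r'$ for a constant $r'$. Slide on to $Q_j$, where $j<i$ is largest with $t_i-t_j\ge r'+L+8$. If there is no such $j$, slide to the point $Q_0$, and we are done. The map $\psi_j\cdots\psi_{i-1}$ is homotopic to $b_j\cdots b_{i-1}$. This in turn is homotopic to $\phi_jp_{t_j}\beta$, because each $\beta\phi_l$, $j<l<i$, is homotopic to the inclusion of $S_{t_l}$ along segments of length at most $L$, which stay in $\{|x|\ge t_{l-1}\}$. Finally $\beta Y'$ lies in a closed $r'$-ball contained in $\{|x|\ge t_j\}$. Contract it there and apply $\phi_jp_{t_j}$. All tracks have bounded $\mu$-image, which proves the claim.

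Since $\mu^{-1}B(x,r'')$ meets boundedly many simplices, the claim shows that $Y$ has bounded diameter. So $\mu$ is a coarse equivalence between geodesic spaces, that is, a quasi-isometry. The claim also shows that $|K|$ is uniformly contractible. Thus $K$ and $N$ are quasi-isometric, finite-dimensional and uniformly contractible. Extending over one skeleton at a time, we make the quasi-isometries in both directions continuous and construct bounded homotopies from their composites to the identities. Composing with $\alpha$ gives the required map $X\to|K|$.

Lastly, let $f:X\to|K'|$ and $g:|K'|\to X$ be inverse bounded homotopy equivalences, where $K'$ is locally finite and $\dim K'<d$. Both maps are proper. If $s'$ bounds the tracks, then for $U=B(x,r)$ the map $H^d_c(U)\to H^d_c(B(x,r+s'))$ factors through $H^d_c(g^{-1}U)=0$. This contradicts the definition of $d$. In particular $\dim K=d$.\qed

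\noindent{\bf Proof of Theorems 1 and 2 and Corollary 6.} A cocompact proper bicombed space $X$ has bounded geometry. For such $X$, the group $H^k_c(X)$ is uniformly trivial if and only if it is zero. This is Proposition 2.1 of \cite{GO}, whose argument applies unchanged: by means of $N$, the image of $H^k_c(B(x,r))$ in the cohomology of a slightly larger ball is finitely generated, so if $H^k_c(X)=0$ it dies in some ball, and cocompactness makes the radius independent of $x$. So the number $d$ of Theorem 5 is the top degree of $H^*_c(X)$. When $X$ is CAT(0), this is $\dim\bd X+1$ by Theorem 0. When $\Gamma$ acts geometrically on $X$, the groups $H^*_c(X)$ and $H^*(\Gamma,\Z\Gamma)$ agree, both being the coarse cohomology of $\Gamma$ (see \cite{Ro} and \cite{Ma}).\qed

\noindent{\bf Proof of Corollary 3.} We pull covers back from spheres, as in \cite{Mo}. In Theorem 2 we may assume $\delta\le A\le w$. For $t>0$, pull the cover of $S_t$ back to $\bd X$ by the map $\xi\mapsto\xi(t)$. The multiplicity is at most $d$. Two rays in the same member are at most $A$ apart at time $At/w$, so the mesh is at most $w/(At)$. If $d_A(\xi,\eta)<\delta/(At)$, the rays are less than $A$ apart at time $At/\delta$, hence less than $\delta$ apart at time $t$. So the Lebesgue number is at least $\delta/(At)$. Thus $\ell\mbox{-}\dim(\bd X,d_A)\le d-1=\dim\bd X$. The opposite inequality holds for every compact metric space.\qed

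\end{document}
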